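\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Va}{V^{\mathrm{a}}}
\newcommand{\Fa}{\mathcal{F}^{\mathrm{a}}}
\DeclareMathOperator{\df}{def}
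\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Differential powers and the PBW filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In types $A$ and $C$, the PBW filtration of Weyl modules is compatible with Cartan products, and for this reason Feigin's degenerate flag varieties are flat degenerations of flag varieties. A conjecture of Vinberg predicts the same compatibility in every type. We show that it fails in types $E_7$ and $E_8$, in every characteristic, and that flatness fails as well. We also show that the PBW-graded character of a Weyl module can depend on the characteristic. The proofs identify a part of the PBW-graded module with the dual of graded pieces of the differential powers of a prime ideal.
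\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a simple and simply connected algebraic group over an algebraically closed field $\kk$. A Weyl module $V(\lambda)$ is filtered by the number of lowering operators that are needed to reach a vector from the highest one. This is the \emph{Poincar\'e--Birkhoff--Witt (PBW) filtration}. The lowering operators commute on the associated graded space $\Va(\lambda)$, and they generate a vector group. Feigin \cite{Feigin} defined the \emph{degenerate flag variety} $\Fa_\lambda\subseteq\PP(\Va(\lambda))$ as the closure of the orbit of the highest weight line under this group. These varieties have since been related to quiver Grassmannians, Schubert varieties and toric degenerations; see the survey \cite{FeiginICM}.

Much of the theory rests on the injectivity of the \emph{graded Cartan maps}
\[
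\gamma_{\lambda,\mu}\colon \Va(\lambda+\mu)\longrightarrow \Va(\lambda)\otimes\Va(\mu).
\]
It implies that $\Fa_\lambda$ has the Hilbert polynomial of the flag variety from which it arises, and that it depends only on the support of $\lambda$. Feigin, Fourier and Littelmann proved injectivity in types $A$ and $C$ by constructing monomial bases \cite{FFLA,FFLC}, and showed that these bases are defined over $\ZZ$ \cite{FFLZ}. The geometric consequences were drawn in \cite{Feigin,FFiL}. In characteristic zero, similar bases are known in types $G_2$ and $D_4$ \cite{GorG,GorD}, in type $B_3$ \cite{BK}, and for the multiples of certain fundamental weights \cite{BD}.

It is a basic open problem whether injectivity and flatness hold in all types. A positive answer would follow from a conjecture made by Vinberg in 2005 \cite{Vinberg} (see \cite{GorG,FFLfav}). It asserts that, for a suitable monomial order that refines the degree, the semigroup of \emph{essential monomials} is generated by the essential monomials of the fundamental modules. We write $\es(\lambda)$ for the set of exponents of the essential monomials of $V(\lambda)$. Our main result settles the problem in the negative, and disproves the conjecture for all such orders at once.

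\begin{theoremx}\label{ThmA}
Let $G$ be of type $E_7$ or $E_8$, in any characteristic. Let $\omega=\omega_2$ in Bourbaki's numbering, and let $P$ be the corresponding maximal parabolic subgroup. Then
\begin{enumerate}
\item the map $\gamma_{\ell\omega,m\omega}$ is not injective when $\ell$ and $m$ are odd (Theorem~\ref{thm: Cartan});
\item $\es(2\omega)\neq\es(\omega)+\es(\omega)$ for every enumeration of the positive roots and every monomial order that refines the degree (Theorem~\ref{thm: Cartan});
\item if $\ell$ is odd, then $\Fa_{\ell\omega}$ is not a flat degeneration of $G/P\subseteq\PP(V(\ell\omega))$, because the Hilbert polynomials differ (Theorem~\ref{thm: not flat});
\item likewise, the complete degenerate flag variety in $\prod_i\PP(\Va(\omega_i))$ is not a flat degeneration of $G/B\subseteq\prod_i\PP(V(\omega_i))$ (Theorem~\ref{thm: not flat});
\item the natural rational map $\Fa_{2\omega}\dashrightarrow\Fa_\omega$ is not a morphism (Proposition~\ref{prop: no morphism}).
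\end{enumerate}
\end{theoremx}

The integral results of \cite{FFLZ} do not extend to all types either. Below, $F_d$ denotes the $d$-th step of the PBW filtration.

\begin{theoremx}\label{ThmB}
Let $G$ be of type $E_8$. Then $V_\ZZ(\omega_1)/F_3V_\ZZ(\omega_1)$ has nonzero $2$-torsion. In particular, the graded character of $\Va(\omega_1)$ in characteristic two differs from that in characteristic zero (Theorem~\ref{thm: torsion}).
\end{theoremx}

Our method has a parallel in the work of De Stefani, N\'u\~nez-Betancourt and Smirnov on F-pure thresholds \cite[Section~3]{DNS}. To compute a Loewy length, they pass to a dual object inside a regular ring, namely Fedder's colon ideal. The Loewy length is then complementary to an order of vanishing $\Theta$, which is measured by differential operators of bounded order and level, that is, by containment in \emph{differential powers} of a prime ideal. The top PBW degree of a cyclic module is also a Loewy length, and we turn it into a question on differential powers.

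Fix a fundamental weight $\omega$, and let $W$ be the space spanned by the lowering operators whose roots contain the corresponding simple root exactly once. Let $Z\subseteq W$ be the cone of highest weight vectors for the Levi subgroup, and let $\p\subseteq\kk[W]$ be its ideal. The \emph{first layer} of $\Va(\ell\omega)$ is the subspace obtained from the highest vector by applying divided powers of the operators in $W$.

\begin{theoremx}\label{ThmC}
Let $G$ be of any type, and let $b(\ell)$ be the top degree of the first layer of $\Va(\ell\omega)$.
\begin{enumerate}
\item The degree $d$ part of the first layer is dual to the degree $d$ part of the differential power $\p^{\{d-\ell\}}$ (Theorem~\ref{thm: formula}).
\item In positive characteristic, $b(\ell)/\ell$ converges, with error at most $\dim(W)/\ell$ (Proposition~\ref{prop: convergence}).
\end{enumerate}
\end{theoremx}

If the graded Cartan maps are injective, then $b$ is additive. For $(E_7,\omega_2)$ we find instead that $b(\ell)=\lfloor 7\ell/2\rfloor$.

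For $\ell=1$ and in characteristic zero, Theorem~\ref{ThmC}(1) is close to the known relations among fundamental forms, prolongations, secant varieties and symbolic powers; see Landsberg and Manivel \cite{LM} and Sidman and Sullivant \cite{SS}. The two invariants to which we apply it are classical \cite{SK}. The new point is that they produce elements of the dual of $\Va(2\omega)$ which cannot be reached from $\Va(\omega)$.

\subsection{Overview of the paper}
Section~\ref{sect: prelim} recalls the PBW filtration and describes its dual by initial forms. In Section~\ref{sect: differential} we attach a \emph{defect} to a form by means of differential powers, and prove Theorem~\ref{ThmC}. Section~\ref{sect: failure} computes defects on the space of trivectors in seven variables and deduces Theorem~\ref{ThmA}. In Section~\ref{sect: char} we use operators of level one to extract a square root of the invariant of a half-spin module, which gives Theorem~\ref{ThmB}. Section~\ref{sect: last} lists what remains open.

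\section{The PBW filtration}\label{sect: prelim}

Throughout, $\kk$ is an algebraically closed field of arbitrary characteristic, and $\PP(V)$ is the space of lines in $V$. The material in this section is standard.

\subsection{Preliminaries on Weyl modules}
We fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ numbered as in Bourbaki. We also fix a Chevalley basis and an enumeration $\beta_1,\dots,\beta_\nu$ of the positive roots. For a positive root $\beta$, let $f_\beta$ be the basis vector of weight $-\beta$, let $f_\beta^{(n)}$ be its divided powers, and let $u_\beta(t)$ be the corresponding root subgroup. These subgroups generate the unipotent radical $U$ of the Borel subgroup opposite to $B$. For $\bs\in\NN^\nu$ we put
\[
f^{(\bs)}=f_{\beta_1}^{(s_1)}\cdots f_{\beta_\nu}^{(s_\nu)}\quad\text{and}\quad |\bs|=s_1+\dots+s_\nu .
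\]

Let $\lambda$ be a dominant weight, and let $v_\lambda$ be a highest vector of the complex irreducible module of highest weight $\lambda$. The vectors $f^{(\bs)}v_\lambda$ span a lattice $V_\ZZ(\lambda)$, and the Weyl module is $V(\lambda)=V_\ZZ(\lambda)\otimes\kk$. Sending $\xi$ to the function $g\mapsto\xi(gv_\lambda)$ identifies $V(\lambda)^*$ with the space of regular functions $\phi$ on $G$ such that $\phi(gb)=\lambda(b)\phi(g)$ for $b\in B$ \cite[II.2.13 and II.8.3]{Jantzen}. These are the global sections of a line bundle on $G/B$.

The map $x\mapsto u_{\beta_1}(x_{\beta_1})\cdots u_{\beta_\nu}(x_{\beta_\nu})$ identifies $\kk[U]$ with $S=\kk[x_{\beta_1},\dots,x_{\beta_\nu}]$. We grade $S$ both by degree and by \emph{weight}, where $x_\beta$ has weight $\beta$. Let $\m$ be the ideal generated by the variables. Restriction to $U$ embeds $V(\lambda)^*$ in $S$ by
\begin{equation}\label{eq: embed}
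\xi\longmapsto\sum_{\bs}\xi\bigl(f^{(\bs)}v_\lambda\bigr)\,x^{\bs}.
\end{equation}
We denote the image by $H_\lambda$. It is graded by weight, and $H_\lambda H_\mu\subseteq H_{\lambda+\mu}$.

\begin{lemma}\label{lem: sections}
A function $h\in\kk[U]$ lies in $H_\lambda$ if and only if, for all $i$ and all $u\in U$, the polynomial $h(u\,u_{\alpha_i}(t))$ has degree at most $\langle\lambda,\alpha_i^\vee\rangle$ in $t$.
\end{lemma}

\begin{proof}
Let $P_i\supseteq B$ be the minimal parabolic subgroup of $\alpha_i$, and let $N_i$ be the unipotent radical of its opposite. Every element of $U$ is uniquely of the form $n\,u_{\alpha_i}(t)$ with $n\in N_i$. The open set $N_iP_i/B$ is isomorphic to $N_i\times\PP^1$, and on it the line bundle is the pullback of $\mathcal O(\langle\lambda,\alpha_i^\vee\rangle)$. Hence the $i$-th condition says that $h$ extends to a section on this open set. The complement of the union of these open sets consists of Bruhat cells of codimension at least two, and $G/B$ is normal.
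\end{proof}

\subsection{Degenerate flag varieties and essential monomials}

\begin{definition}[\cite{FFLA,FFLZ,Feigin}]
Let $F_dV(\lambda)$ be the span of the vectors $f^{(\bs)}v_\lambda$ with $|\bs|\leq d$, and define $F_dV_\ZZ(\lambda)$ in the same way over $\ZZ$. We set
\[
\Va(\lambda)=\bigoplus_{d\geq0}F_dV(\lambda)/F_{d-1}V(\lambda),
\]
and write $[f^{(\bs)}v_\lambda]$ for the class of $f^{(\bs)}v_\lambda$ in degree $|\bs|$.
\begin{itemize}
\item The map $\gamma_{\lambda,\mu}$ is induced by the homomorphism $v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu$.
\item The variety $\Fa_\lambda$ is the closure of the image of the map $\iota_\lambda\colon\kk^\nu\to\PP(\Va(\lambda))$ that sends $x$ to the line through $\sum_\bs x^\bs[f^{(\bs)}v_\lambda]$.
\item The \emph{complete degenerate flag variety} $\Fa\subseteq\prod_i\PP(\Va(\omega_i))$ is the closure of the image of $(\iota_{\omega_i})_i$.
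\end{itemize}
\end{definition}

\begin{definition}[\cite{Vinberg,FFLfav}]
Fix a monomial order on $\NN^\nu$ that refines the degree. We say that $\bs$ is \emph{essential} for $\lambda$ if $f^{(\bs)}v_\lambda$ is not in the span of the vectors $f^{(\bs')}v_\lambda$ with $\bs'<\bs$. The set of such $\bs$ is denoted by $\es(\lambda)$.
\end{definition}

The \emph{initial form} of a nonzero polynomial is its nonzero homogeneous component of least degree. Let $A_\lambda\subseteq S$ be the span of the initial forms of the elements of $H_\lambda$. It contains $1$, it is graded by degree and by weight, and $A_\lambda A_\mu\subseteq A_{\lambda+\mu}$. A different enumeration of the roots changes the coordinates on $U$ only modulo $\m^2$. Hence $A_\lambda$, viewed in $\gr_\m\kk[U]=S$, does not depend on the enumeration.

\begin{lemma}\label{lem: dictionary}
There are graded isomorphisms $\Va(\lambda)^*\cong A_\lambda$ with the following properties.
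\begin{enumerate}
\item The dual of $\gamma_{\lambda,\mu}$ is the multiplication $A_\lambda\otimes A_\mu\to A_{\lambda+\mu}$.
\item The homogeneous coordinate ring of $\Fa_\lambda$ is $(A_\lambda)^n$ in degree $n$. The multihomogeneous coordinate ring of $\Fa$ is $\prod_i(A_{\omega_i})^{n_i}$ in degree $(n_i)_i$.
\item We have $\bs\in\es(\lambda)$ if and only if $x^\bs$ is the least monomial of a nonzero element of $A_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq: embed}, the annihilator of $F_{d-1}V(\lambda)$ is $H_\lambda\cap\m^d$. In particular, the filtration does not depend on the enumeration. It also follows that $\xi\mapsto\sum_\bs\xi([f^{(\bs)}v_\lambda])x^\bs$ is an isomorphism $\Va(\lambda)^*\to A_\lambda$. This map is the pullback of linear forms along $\iota_\lambda$, which gives (2). Part (1) follows from
\[
f^{(\bs)}(v_\lambda\otimes v_\mu)=\sum_{\bs'+\bs''=\bs}f^{(\bs')}v_\lambda\otimes f^{(\bs'')}v_\mu .
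\]
Finally, \eqref{eq: embed} shows that $\bs$ is essential if and only if $x^\bs$ is the least monomial of an element of $H_\lambda$. Since the order refines the degree, a polynomial and its initial form have the same least monomial.
\end{proof}

\section{Differential operators and the PBW filtration}\label{sect: differential}

\subsection{Differential powers and the defect of a form}
Let $W$ be a finite-dimensional vector space with a fixed basis, and let $R=\kk[W]$. The divided power operators $\partial^{(\bs)}$ on $R$ are defined by Taylor's formula
\[
g(y+w)=\sum_\bs(\partial^{(\bs)}g)(y)\,w^\bs .
\]
The operator $\partial^{(\bs)}$ has order $|\bs|$. Let $Z\subseteq W$ be a closed irreducible cone, and let $\p\subseteq R$ be its ideal. The $n$-th differential power of $\p$ is
\[
\p^{\{n\}}=\{g\in R\mid \partial^{(\bs)}g\in\p\text{ whenever }|\bs|<n\},
\]
so that $\p^{\{n\}}=R$ for $n\leq0$. By the Zariski--Nagata theorem it is the $n$-th symbolic power of $\p$ \cite{Survey}, but we only need the definition.

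\begin{definition}
For a nonzero form $g\in R$ we set $\Theta(g)=\max\{n\mid g\in\p^{\{n\}}\}$. The \emph{defect} of $g$ along $Z$ is
\[
\df(g)=\deg(g)-\Theta(g).
\]
\end{definition}

\begin{lemma}\label{lem: defect}
Let $g,h\in R$ be nonzero forms.
\begin{enumerate}
\item $\df(g)$ is the largest degree in $t$ of $g(w+tz)$, for $w\in W$ and $z\in Z$.
\item $\df(gh)=\df(g)+\df(h)$.
\item If $\partial^{(\bs)}g\neq0$, then $\df(\partial^{(\bs)}g)\leq\df(g)$.
\item If $\deg(g)>r\df(g)$, then $g(z_1+\dots+z_r)=0$ for all $z_1,\dots,z_r\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\deg(g)$. Part (1) follows from
\[
g(w+tz)=\sum_\bs(\partial^{(\bs)}g)(z)\,w^\bs\,t^{d-|\bs|}.
\]
Thus $\df(g)$ is the degree of $g(w+tz)$ as a polynomial in $t$ over the domain $\kk[W\times Z]$, and (2) follows. Part (3) follows by differentiating $g(w+tz)$ with respect to $w$. For (4), the polynomial $g(t_1z_1+\dots+t_rz_r)$ is homogeneous of degree $d$, and it has degree at most $\df(g)$ in each $t_i$. Hence it is zero.
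\end{proof}

\subsection{A formula for the first layer}\label{ssect: layer}
Fix a simple root $\alpha$, with fundamental weight $\omega$. For $\beta$ in the root lattice, let $c(\beta)$ be the coefficient of $\alpha$ in $\beta$. Let $L\supseteq T$ be the Levi subgroup whose roots are those with $c(\beta)=0$. Let $N$ and $N'$ be generated by the subgroups $u_\beta(\kk)$ with $c(\beta)\geq1$ and $c(\beta)\geq2$, respectively. Then $U=N\rtimes U_L$, where $U_L=U\cap L$.

By Chevalley's commutator formula, $W=N/N'$ is a vector space on which $L$ acts linearly by conjugation. It has the basis $\{f_\beta\mid c(\beta)=1\}$, where $tf_\beta$ is the class of $u_\beta(t)$. The vector $f_\alpha$ is a highest weight vector for $L$. From now on we take
\[
Z=\overline{L\cdot f_\alpha}\subseteq W\qquad\text{and}\qquad R=\kk[W]=\kk[x_\beta\mid c(\beta)=1]\subseteq S .
\]
The set $Z$ is an irreducible cone. The subset $\kk^*\,U_L\cdot f_\alpha$ is dense in $Z$, because the big cell is dense in $L$.

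\begin{definition}
We set $C_\ell=A_{\ell\omega}\cap R$, and we let $b(\ell)$ be the largest degree of a nonzero form in $C_\ell$.
\end{definition}

The group $U_L$ fixes $v_{\ell\omega}$. If the roots with $c(\beta)=0$ are listed last, it follows that the elements of $H_{\ell\omega}$ involve only variables with $c(\beta)\geq1$. The same is then true of $A_{\ell\omega}$. A monomial of weight $\beta$ in these variables has degree at most $c(\beta)$, with equality exactly when it lies in $R$. Therefore $C_\ell$ is the sum of the components of $A_{\ell\omega}$ whose degree $d$ and weight $\beta$ satisfy $d=c(\beta)$. Under Lemma~\ref{lem: dictionary}, it is the dual of the first layer of $\Va(\ell\omega)$.

\begin{theorem}\label{thm: formula}
For all $\ell,d\geq0$ we have
\[
[C_\ell]_d=\bigl[\p^{\{d-\ell\}}\bigr]_d .
\]
In other words, a nonzero form $g\in R$ lies in $A_{\ell\omega}$ if and only if $\df(g)\leq\ell$.
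\end{theorem}

\begin{proof}
We list the roots with $c(\beta)=0$ last. First we show that $C_\ell=H_{\ell\omega}\cap R$. Both spaces are graded by weight. An element of $R$ of weight $\beta$ is a form of degree $c(\beta)$, so it is its own initial form. This gives $H_{\ell\omega}\cap R\subseteq C_\ell$. Conversely, a nonzero $g\in C_\ell$ of weight $\beta$ is the initial form of some $h\in H_{\ell\omega}$ of weight $\beta$. Every monomial of $h$ has degree at most $c(\beta)=\deg(g)$, so $h=g$.

Now we apply Lemma~\ref{lem: sections} to a nonzero form $g\in R$. As a function on $U$, it is given by $g(nu)=g(\bar n)$ for $n\in N$ and $u\in U_L$, where $\bar n$ is the class of $n$ in $W$. The conditions for the simple roots other than $\alpha$ hold, because $g$ is invariant under right translation by $U_L$. For the root $\alpha$ we have
\[
g\bigl(nu\,u_\alpha(t)\bigr)=g\bigl(n\,(u\,u_\alpha(t)\,u^{-1})\,u\bigr)=g(\bar n+t\,u\cdot f_\alpha).
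\]
Hence $g\in H_{\ell\omega}$ if and only if $g(w+tz)$ has degree at most $\ell$ in $t$ for all $w\in W$ and all $z\in U_L\cdot f_\alpha$. This condition on $z$ is closed and invariant under scaling, so we may let $z$ range over $Z$. We conclude by Lemma~\ref{lem: defect}(1).
\end{proof}

\subsection{Operators of bounded level}
Assume in this subsection that $\kk$ has characteristic $p>0$, and let $q=p^e$. If all entries of $\bs$ are smaller than $q$, then $\partial^{(\bs)}$ has \emph{level} $e$, that is, it is linear over the subring of $q$-th powers.

The next lemma uses the derivative attached to a maximal term of a Frobenius decomposition. This device appears in the proofs of Demailly's inequality by H\`a and Sivakumar \cite{HS} and by Pokora and Szemberg \cite{PS}.

\begin{lemma}\label{lem: root}
Let $g\in R$ be a nonzero form.
\begin{enumerate}
\item There are an operator $\partial^{(\bs)}$ of level $e$ and order at most $(q-1)\dim(W)$, and a nonzero form $h$, such that $\partial^{(\bs)}g=h^q$. Moreover, $q\df(h)\leq\df(g)$.
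\item If all first partial derivatives of $g$ vanish, then $g=h^p$ for a form $h$ with $p\df(h)=\df(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\sum x^\bs h_\bs^q$, where the entries of $\bs$ are smaller than $q$. Choose $\bs$ with $h_\bs\neq0$ and $|\bs|$ as large as possible. Then $\partial^{(\bs)}g=h_\bs^q$. In the situation of (2), all exponents in $g$ are divisible by $p$, so $g$ is a $p$-th power. The claims on defects follow from Lemma~\ref{lem: defect}(2) and (3).
\end{proof}

We obtain an analogue of the convergence estimate for F-pure thresholds in \cite{DNS}. It shows that $b$ stays within a bounded distance of a linear function.

\begin{proposition}\label{prop: convergence}
The limit $\hat b=\lim_{\ell\to\infty}b(\ell)/\ell$ exists, and for all $\ell\geq1$ we have
\[
0\leq\hat b-\frac{b(\ell)}{\ell}\leq\frac{\dim(W)}{\ell}.
\]
\end{proposition}

\begin{proof}
Since $C_\ell C_m\subseteq C_{\ell+m}$, the function $b$ is superadditive. Hence $b(\ell)/\ell$ tends to its supremum $\hat b$. We apply Lemma~\ref{lem: root}(1) to a form of top degree in $C_{q\ell}$. By Theorem~\ref{thm: formula} the resulting form $h$ lies in $C_\ell$, so
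\[
b(q\ell)\leq q\,b(\ell)+(q-1)\dim(W).
\]
We divide by $q\ell$ and let $e\to\infty$.
\end{proof}

\section{Cartan maps and degenerate flag varieties in types $E_7$ and $E_8$}\label{sect: failure}

\subsection{Trivectors in seven variables}
In this subsection $W=\bigwedge^3\kk^7$, with coordinates $x_{ijk}$, and $Z$ is the cone of decomposable trivectors. We use one classical fact: the group $\SL_7(\CC)$ has a nonzero invariant of degree $7$ on $\bigwedge^3\CC^7$ \cite[\S7, Table~I]{SK}.

Invariance is a system of linear equations with integer coefficients, so we may choose such an invariant with coprime integer coefficients. Its invariance under elementary matrices is a polynomial identity over $\ZZ$. Hence its image $J\in\kk[W]$ is a nonzero $\SL_7(\kk)$-invariant of degree $7$.

\begin{lemma}\label{lem: J}
We have $\df(J)\leq2$.
\end{lemma}

\begin{proof}
The group $\SL_7(\kk)$ is transitive on $Z\smallsetminus\{0\}$. By Lemma~\ref{lem: defect}(1), it is enough to show that $J$ has degree at most two in $x_{123}$, and we may check this over $\CC$.

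Invariance under the diagonal torus implies that every index occurs exactly three times in each monomial of $J$. So the degree in $x_{123}$ is at most three. The coefficient of $x_{123}^3$ is a quartic in the variables $x_{ijk}$ with $i,j,k\geq4$. It is invariant under the group $\SL_4$ acting on the last four coordinates. This group has a dense orbit in $\bigwedge^3\CC^4$, so the quartic is zero.
\end{proof}

Over $\CC$, the first assertion below is known: it goes back to Schouten, and the equation is studied in \cite{AOP}. We give a proof that is valid in all characteristics.

\begin{lemma}\label{lem: secant}
The closure $\Sigma$ of $Z+Z+Z$ is a hypersurface, and its ideal is generated by $J$. Moreover, $\df(J)=2$.
\end{lemma}

\begin{proof}
The variety $\Sigma$ is irreducible. Since $7>3\cdot2$, the form $J$ vanishes on it by Lemmas~\ref{lem: J} and~\ref{lem: defect}(4).

Consider the map $(\kk^7)^9\to W$ that adds three decomposable trivectors, at the point given by the displayed bases of
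\[
M_1=\langle e_1,e_2,e_3\rangle,\qquad M_2=\langle e_4,e_5,e_6\rangle,\qquad M_3=\langle e_1+e_4,\,e_2+e_5,\,e_7\rangle .
\]
The image of its differential is $\sum_i M_i\wedge M_i\wedge\kk^7$. Let $\psi$ be an alternating trilinear form that vanishes on this image, and write $\psi_{ijk}=\psi(e_i,e_j,e_k)$. The conditions from $M_1$ and $M_2$ leave only the coefficients $\psi_{ij7}$ with $1\leq i\leq3$ and $4\leq j\leq6$. From $M_3$ we get $\psi(e_i+e_{i+3},-,e_7)=0$ for $i=1,2$. This leaves only $\psi_{367}$. So the differential has rank at least $34$, and $\Sigma$ is a hypersurface in the $35$-dimensional space $W$.

The irreducible equation $h$ of $\Sigma$ is $\SL_7$-invariant, because $\SL_7$ has no nontrivial characters. Hence all seven indices occur equally often in each monomial of $h$, and $7$ divides $3\deg(h)$. Since $h$ divides $J$, the two agree up to a scalar.

Finally, $\Sigma+Z\not\subseteq\Sigma$. Otherwise $\Sigma$ would be stable under all translations, as $Z$ spans $W$. Thus $J$ does not vanish on $Z+Z+Z+Z$, and Lemma~\ref{lem: defect}(4) gives $7\leq4\df(J)$.
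\end{proof}

For $1\leq k\leq7$, let $\Pf_k$ be the Pfaffian of the $6\times6$ alternating matrix $(x_{ijk})_{i,j\neq k}$. At a decomposable trivector this matrix has rank at most two. A Pfaffian has degree at most one along such a matrix, as one sees by a change of basis. Hence the $\Pf_k$ are cubics of defect at most one.

\begin{proposition}\label{prop: seven halves}
The largest degree of a nonzero form on $\bigwedge^3\kk^7$ of defect at most $\ell$ is $\lfloor7\ell/2\rfloor$. The forms of degree $7$ and defect at most $2$ are the scalar multiples of $J$.
\end{proposition}

\begin{proof}
Let $\df(g)\leq\ell$, and write $g=J^jh$ with $h$ not divisible by $J$. Then $h$ does not vanish on $\Sigma$, so $\deg(h)\leq3\df(h)$. We also have $2j+\df(h)\leq\ell$. Therefore
\[
\deg(g)\leq7j+3(\ell-2j)=3\ell+j\leq\lfloor7\ell/2\rfloor .
\]
For $\ell=2$, equality forces $j=1$. The bound is attained by $J^{\ell/2}$ if $\ell$ is even, and by $J^{(\ell-1)/2}\Pf_7$ if $\ell$ is odd.
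\end{proof}

\subsection{Cartan maps and essential monomials}
For the rest of this section, $G$ has type $E_r$ with $r\in\{7,8\}$. We take $\alpha=\alpha_2$ and $\omega=\omega_2$ in Subsection~\ref{ssect: layer}.

The derived group of $L$ is $\SL_r$, with simple roots $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_r$. Since $\alpha_2$ is joined only to $\alpha_4$, the weight $-\alpha_2$ of $f_\alpha$ restricts to the third fundamental weight of $\SL_r$, which is minuscule. There are $\binom r3$ roots with $c(\beta)=1$. Thus $W\cong\bigwedge^3\kk^r$, the cone $Z$ consists of the decomposable trivectors, and the variables of $R$ are the $x_{ijk}$ up to nonzero scalars. For $r=8$, the root of $x_{ijk}$ involves $\alpha_8$ exactly when $8\in\{i,j,k\}$. In both types we let
\[
R'=\kk[x_{ijk}\mid1\leq i<j<k\leq7]\subseteq R .
\]

\begin{corollary}\label{cor: monomials}
We have $J\in A_{2\omega}$ and $\Pf_k\in A_\omega$. If $h\in A_{\ell\omega}$, then the sum of the terms of $h$ that lie in $R'$ has degree at most $\lfloor7\ell/2\rfloor$. For $\ell=2$, its component of degree $7$ is a scalar multiple of $J$.
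\end{corollary}

\begin{proof}
The projection $\bigwedge^3\kk^8\to\bigwedge^3\kk^7$ maps the decomposable trivectors onto the decomposable trivectors. So the defect of a form in $R'$ is the same in both types. The first claim now follows from Theorem~\ref{thm: formula}.

Let $c_8(\beta)$ be the coefficient of $\alpha_8$ in $\beta$, with $c_8=0$ if $r=7$. Give $x_\beta$ the auxiliary degree $c(\beta)-1+c_8(\beta)$. This grading is a combination of the degree and the weight, so $A_{\ell\omega}$ is homogeneous for it. On the variables that occur in $A_{\ell\omega}$ it is nonnegative, and it vanishes exactly on the variables of $R'$. Hence the sum of the terms of $h$ in $R'$ belongs to $A_{\ell\omega}$, and so does each of its homogeneous components. We conclude by Theorem~\ref{thm: formula} and Proposition~\ref{prop: seven halves}.
\end{proof}

\begin{theorem}\label{thm: Cartan}
Let $\ell$ and $m$ be odd positive integers. Then $\gamma_{\ell\omega,m\omega}$ is not injective. Furthermore,
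\[
\es((\ell+m)\omega)\neq\es(\ell\omega)+\es(m\omega)
\]
for every enumeration of the positive roots and every monomial order that refines the degree.
\end{theorem}

\begin{proof}
The form $g=J^{(\ell+m)/2}$ lies in $A_{(\ell+m)\omega}\cap R'$, and it has degree $7(\ell+m)/2$. Suppose that a monomial of $g$ is the product of a monomial occurring in $A_{\ell\omega}$ and a monomial occurring in $A_{m\omega}$. Both factors lie in $R'$, so Corollary~\ref{cor: monomials} gives
\[
\frac{7(\ell+m)}2\leq\frac{7\ell-1}2+\frac{7m-1}2,
\]
which is false. It follows that $g\notin A_{\ell\omega}A_{m\omega}$, and the first claim follows from Lemma~\ref{lem: dictionary}(1). The second follows by applying Lemma~\ref{lem: dictionary}(3) to the least monomial of $g$.
\end{proof}

In particular, $V(\omega_2)$ is not a favourable module in the sense of \cite{FFLfav} for any order that refines the degree.

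\subsection{Hilbert polynomials of degenerate flag varieties}
A failure of surjectivity in one degree need not affect a Hilbert polynomial. The next lemma shows that in our situation it does. For a nonzero dominant weight $\lambda$, let $\delta(\lambda)$ be the dimension of the corresponding flag variety. By Weyl's formula, $\dim V(n\lambda)$ is a polynomial in $n$ of degree $\delta(\lambda)$.

\begin{lemma}\label{lem: gap}
Assign an integer $\tau(x_\beta)$ to each variable, and extend $\tau$ additively to monomials. Let $E\subseteq A_\lambda$ be a subspace whose monomials all satisfy $\tau\leq M$, where $M\in\NN$. Suppose that, for some $j\geq1$, there is a nonzero $g\in A_{j\lambda}$ whose monomials all satisfy $\tau>jM$. Then
\[
\lim_{n\to\infty}\frac{\dim E^n}{n^{\delta(\lambda)}}<\lim_{n\to\infty}\frac{\dim V(n\lambda)}{n^{\delta(\lambda)}} .
\]
\end{lemma}

\begin{proof}
The first limit exists because $\dim E^n$ is eventually a polynomial, and $E^n\subseteq A_{n\lambda}$. The degree of a monomial is at most the height of its weight. So the monomials occurring in $A_{m\lambda}$ have degree bounded linearly in $m$, and they satisfy $\tau\geq-cm$ for a constant $c\geq0$.

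Fix an integer $k>c+M$, and put $n=(kj+1)m$ for $m\geq1$. The space $g^{km}A_{m\lambda}$ is contained in $A_{n\lambda}$, and its monomials satisfy
\[
\tau\geq km(jM+1)-cm>nM .
\]
Hence it meets $E^n$ only in zero, and
\[
\dim E^n\leq\dim V(n\lambda)-\dim V(m\lambda).
\]
We divide by $n^{\delta(\lambda)}$ and let $m\to\infty$.
\end{proof}

Given $\ell\geq1$, we choose $\tau$ as follows. Let $\kappa$ be an integer that bounds the degrees of the elements of $A_{\ell\omega}$ and of $A_{2\omega}$. We put $\tau=1$ on the variables of $R'$, and $\tau=-\kappa$ on all other variables. A monomial outside $R'$ that occurs in $A_{\ell\omega}$ or $A_{2\omega}$ then has $\tau<0$. By Corollary~\ref{cor: monomials},
\begin{equation}\label{eq: tau}
\tau\leq\lfloor7\ell/2\rfloor\quad\text{on all monomials occurring in }A_{\ell\omega}.
\end{equation}

\begin{theorem}\label{thm: not flat}
If $\ell$ is odd, then the coefficient of $n^{\dim(G/P)}$ in the Hilbert polynomial of $\Fa_{\ell\omega}$ is strictly smaller than that for $G/P\subseteq\PP(V(\ell\omega))$. Moreover, the multigraded Hilbert polynomials of $\Fa$ and of $G/B\subseteq\prod_i\PP(V(\omega_i))$ are different.
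\end{theorem}

\begin{proof}
The Hilbert polynomials of $G/P$ and $G/B$ are given by the dimensions of the Weyl modules. For the first claim we apply Lemma~\ref{lem: gap} with
\[
\lambda=\ell\omega,\qquad E=A_{\ell\omega},\qquad M=\frac{7\ell-1}{2},\qquad j=2,\qquad g=J^\ell .
\]
The hypotheses hold by \eqref{eq: tau}, since $\tau=7\ell>2M$ on the monomials of $g$. We conclude by Lemma~\ref{lem: dictionary}(2).

For the second claim we choose $\tau$ for $\ell=1$. Let $M_0\in\NN$ bound $\tau$ on the monomials occurring in $\prod_iA_{\omega_i}$, and let $s=M_0+1$. We take
\[
\lambda=2s\,\omega+\sum_i\omega_i,\qquad E=(A_\omega)^{2s}\prod_iA_{\omega_i},\qquad M=6s+M_0,\qquad j=1,\qquad g=J^s .
\]
Here $g\in A_\lambda$ because each $A_{\omega_i}$ contains $1$, and $\tau=7s>M$ on the monomials of $g$. By Lemmas~\ref{lem: gap} and~\ref{lem: dictionary}(2), the two Hilbert polynomials differ on the ray through $\lambda$.
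\end{proof}

We finish by showing that $\Fa_\lambda$, as a compactification of its open orbit, is not determined by the support of $\lambda$.

\begin{proposition}\label{prop: no morphism}
There is no morphism $\pi\colon\Fa_{2\omega}\to\Fa_\omega$ such that $\pi\circ\iota_{2\omega}=\iota_\omega$.
\end{proposition}

\begin{proof}
Choose $\tau$ for $\ell=1$. Take $x\in\kk^\nu$ with $J(x)\Pf_7(x)\neq0$, put $x(t)=(t^{\tau(x_\beta)}x_\beta)_\beta$, and let $t\to\infty$.

By Corollary~\ref{cor: monomials}, there is a nonzero linear functional $\epsilon$ on $A_{2\omega}$ such that $t^{-7}h(x(t))$ tends to $\epsilon(h)J(x)$ for all $h\in A_{2\omega}$. So the limit of $\iota_{2\omega}(x(t))$ does not depend on $x$. If $\pi$ existed, the same would hold for $\iota_\omega(x(t))$.

However, $t^{-3}h(x(t))$ has a finite limit for every $h\in A_\omega$, and this limit is $\Pf_k(x)$ for $h=\Pf_k$. So the limit of $\iota_\omega(x(t))$ determines $\Pf_6(x)/\Pf_7(x)$, which is not constant.
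\end{proof}

\section{Dependence on the characteristic}\label{sect: char}

Now let $G$ be of type $E_8$, and take $\alpha=\alpha_1$ and $\omega=\omega_1$ in Subsection~\ref{ssect: layer}. The derived group of $L$ is $\Spin_{14}$, the space $W$ is a half-spin module of dimension $64$, and $Z$ is the cone of pure spinors.

We use the model $W=\bigwedge^{\mathrm{even}}\kk^7$, with basis vectors $e_I$ and coordinates $x_I$ indexed by the subsets $I\subseteq\{1,\dots,7\}$ of even size. The root vectors of $\mathfrak l=\Lie(L)$ are indexed by a pair $i\neq j$ together with a subset of $\{i,j\}$. Such a root vector sends $e_I$ to $\pm e_{I\triangle\{i,j\}}$ if $I\cap\{i,j\}$ is the given subset, and to zero otherwise. Let $-\beta_I$ be the $T$-weight of $e_I$. Then $\beta_I-\beta_{I'}$ has squared length $|I\triangle I'|$, so
\begin{equation}\label{eq: pairing}
\langle\beta_I,\beta_{I'}^\vee\rangle=2-\tfrac12|I\triangle I'| .
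\end{equation}

We need two published results over $\CC$.
\begin{itemize}
\item The group $\Spin_{14}$ has a nonzero invariant of degree $8$ on $W$ \cite[\S7, Table~I]{SK}.
\item No nonzero cubic on $W$ vanishes on $Z+Z$. Indeed, Manivel \cite{Manivel} proved that the secant variety of the spinor variety of type $D_n$ has cubic equations if and only if $n\geq9$.
\end{itemize}
As in Section~\ref{sect: failure}, we scale the invariant to have coprime integer coefficients. We obtain a nonzero $\Spin_{14}$-invariant $K\in\kk[W]$ of degree $8$ in every characteristic.

\begin{lemma}\label{lem: K}
We have $\df(K)\leq2$. If $\kk=\CC$, then $b(1)\leq2$.
\end{lemma}

\begin{proof}
For the first claim, it is enough to show over $\CC$ that $K$ has degree at most two in $x_\emptyset$. By invariance under the maximal torus of $\Spin_{14}$, each index occurs in exactly four of the eight subsets of a monomial of $K$. The sizes of these subsets therefore add up to $28$. If at least three subsets are empty, then the sizes must be $0,0,0,4,6,6,6,6$. So the degree in $x_\emptyset$ is at most three, and the coefficient of $x_\emptyset^3$ is an $\SL_7$-invariant element of the dual of
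\[
\operatorname{Sym}^4\bigl({\textstyle\bigwedge^6}\CC^7\bigr)\otimes{\textstyle\bigwedge^4}\CC^7 .
\]
The two factors are irreducible, of dimensions $210$ and $35$. By Schur's lemma, the coefficient is zero.

Let $\kk=\CC$, and suppose that a nonzero form of degree at least three has defect at most one. Some derivative of it is a nonzero cubic. By Lemma~\ref{lem: defect}(3) and (4), this cubic vanishes on $Z+Z$, contrary to Manivel's theorem. Hence $b(1)\leq2$ by Theorem~\ref{thm: formula}.
\end{proof}

Many classical discriminants become squares modulo two, and we now check this for $K$. The spinor used in the proof is the usual representative of the open orbit \cite{Popov}. For generic stabilizers of spinors in characteristic two, see \cite{GG}.

\begin{proposition}\label{prop: square}
If $\kk$ has characteristic two, then $K$ is the square of a quartic of defect at most one. In particular, $[C_1]_4\neq0$.
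\end{proposition}

\begin{proof}
We first show that $\mathfrak l$ annihilates $K$. The root vectors do so by invariance. The weight $\beta$ of any monomial of $K$ is orthogonal to $\alpha_2,\dots,\alpha_8$, and $c(\beta)=8$. Since
\[
\omega_1=4\alpha_1+5\alpha_2+7\alpha_3+10\alpha_4+8\alpha_5+6\alpha_6+4\alpha_7+2\alpha_8,
\]
we get $\beta=2\omega_1$. The differential of this character is zero in characteristic two, so $\Lie(T)$ annihilates $K$ as well.

Next we show that $\mathfrak l\cdot w_0=W$ for
\[
w_0=e_\emptyset+e_{123456}+e_{1237}+e_{4567}.
\]
Let $\mathcal I$ be the set of the four subsets that appear here. By \eqref{eq: pairing}, the matrix $(\langle\beta_I,\beta_{I'}^\vee\rangle)_{I,I'\in\mathcal I}$ is the Cartan matrix of type $A_2\times A_2$. Its determinant is $9$, which is odd. Hence $\Lie(T)\cdot w_0$ contains $e_I$ for each $I\in\mathcal I$.

Each member of $\mathcal I$ is a union of some of the blocks $\{1,2,3\}$, $\{4,5,6\}$ and $\{7\}$. If $i$ and $j$ lie in different blocks, then the four members of $\mathcal I$ have different intersections with $\{i,j\}$. For each $I\in\mathcal I$, a suitable root vector therefore sends $w_0$ to $\pm e_{I\triangle\{i,j\}}$. Now let $I'\notin\mathcal I$ have even size. Choose $I\in\mathcal I$ so that it contains each of the two large blocks exactly when $I'$ contains at least two elements of that block. Then $I\triangle I'$ meets each block in at most one element. It is nonempty and has even size, so it is a pair $\{i,j\}$ as above. Thus $e_{I'}\in\mathfrak l\cdot w_0$.

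The condition $\mathfrak l\cdot w=W$ is open in $w$, and the differential of $K$ vanishes wherever it holds. Hence all first partial derivatives of $K$ are zero. We conclude by Lemma~\ref{lem: root}(2), Lemma~\ref{lem: K} and Theorem~\ref{thm: formula}.
\end{proof}

\begin{theorem}\label{thm: torsion}
The group $V_\ZZ(\omega_1)/F_3V_\ZZ(\omega_1)$ has an element of order two. Consequently, $\dim F_3V(\omega_1)$ is smaller in characteristic two than in characteristic zero. Moreover, no $\ZZ$-basis of $V_\ZZ(\omega_1)$ consisting of vectors $f^{(\bs)}v_{\omega_1}$ has the property that the classes $[f^{(\bs)}v_{\omega_1}]$ form a basis of $\Va(\omega_1)$ over $\CC$.
\end{theorem}

\begin{proof}
Let $Q$ be the sum of the components of $V_\ZZ(\omega_1)/F_3V_\ZZ(\omega_1)$ of weights $\omega_1-\beta$ with $c(\beta)=4$. It is a finitely generated abelian group. By \eqref{eq: embed}, the dual of $Q\otimes\kk$ is the sum of the components of $H_{\omega_1}\cap\m^4$ of these weights $\beta$. As in the proof of Theorem~\ref{thm: formula}, this space is $[C_1]_4$.

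Lemma~\ref{lem: K} gives $Q\otimes\CC=0$, and Proposition~\ref{prop: square} gives $Q/2Q\neq0$. So $Q$ is finite of even order, and the first two claims follow.

Suppose that a basis as in the statement exists. Its members of the weights above are nonzero in $\Va(\omega_1)$ over $\CC$. Since $Q\otimes\CC=0$, they have $|\bs|\leq3$. This forces $Q=0$, a contradiction.
\end{proof}

\section{Examples and questions}\label{sect: last}

\subsection{A larger gap}
For $(E_7,\omega_2)$ we have $b(2)-2b(1)=1$. The difference can be bigger.

\begin{example}
For $(E_8,\omega_1)$ over $\CC$, Lemma~\ref{lem: K} and Theorem~\ref{thm: formula} give $b(1)\leq2$ and $b(2)\geq8$. As in the proof of Theorem~\ref{thm: Cartan}, it follows that $K\notin(A_{\omega_1})^2$. So $\gamma_{\omega_1,\omega_1}$ is not injective.
\end{example}

\subsection{The remaining types}
Theorem~\ref{thm: formula} holds in every type, but it only describes the first layer, and our counterexamples are confined to $E_7$ and $E_8$.

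\begin{question}
Are all graded Cartan maps injective in types $B_n$, $D_n$, $F_4$ and $E_6$?
\end{question}

\subsection{Finite generation}
The algebra $\bigoplus_nA_{n\lambda}$ always has the Hilbert function $\dim V(n\lambda)$. If it is finitely generated, then one of its Veronese subalgebras is generated in degree one. In that case $\Fa_{m\lambda}$ has the expected Hilbert polynomial for all sufficiently divisible $m$. By Theorem~\ref{thm: not flat}, it is not enough to take $m$ large.

\begin{question}
Is $\bigoplus_\lambda A_\lambda$ finitely generated in every type? In type $E_7$, is $\bigoplus_\ell A_{\ell\omega_2}$ generated by its components with $\ell\leq2$?
\end{question}

\end{document}
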